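# Fermionic vacuum polarization by a cosmic string with a general core in anti-de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the fermionic condensate (FC) and the vacuum expectation value (VEV) of the energy-momentum tensor for a massive Dirac field outside a cosmic string in $(D+1)$-dimensional anti-de Sitter (AdS) spacetime, $D\geq3$. Previous results concern an idealized string with one particular condition on its axis. Here the string carries an arbitrary magnetic flux and has a general core that shares the symmetry of the worldsheet and supports no zero mode. Both quantizations at the AdS boundary are covered. The core-induced parts are given by exponentially convergent spectral sums, in which the core enters through one function per angular channel. At large distances they fall off as $(z/r)^{2ma+D+1}$, where $m$ is the mass and $a$ is the curvature radius. This is also the fall-off of the idealized part, so the core affects the leading term. It produces an off-diagonal stress and can reverse the sign of the energy density. For a string of zero thickness we solve all self-adjoint extensions of the radial problem and show that the FC jumps at an explicit critical extension.

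## 1 Introduction

The vacuum around a cosmic string is polarized by the planar angle deficit and by the magnetic flux inside the string. In most calculations the core is replaced by a line. In Minkowski spacetime this is usually a good approximation far from the string, because core effects are suppressed by the ratio of the core radius to the distance, although long-range effects of the core are known for scalar fields [1]. In this paper we solve the problem with a general core for a Dirac field in AdS spacetime, where this suppression is absent.

The AdS background is of interest because of its role in holography and in braneworld models. It also brings a second length, the curvature radius, and the behavior of the VEVs changes qualitatively beyond that distance from the string.

The scalar vacuum around an idealized string in AdS was studied in [2]. For a massive Dirac field in $D=3$, without flux, Bezerra de Mello, Figueiredo Medeiros and Saharian [3] obtained the FC and the energy-momentum tensor. They found that the tensor is diagonal, that the radial and axial stresses equal the energy density, and that the VEVs decay as $(z/r)^{2ma+4}$. Bellucci, Oliveira dos Santos, Bezerra de Mello and Saharian extended these results to $D=4$ with a magnetic flux, a compact dimension and a brane [4–6]; a recent account is [7]. In all these papers the string has zero thickness and the condition on its axis is fixed.

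Nontrivial cores have been considered for fermions in flat spacetime. The models include a bag cylinder [8], magnetic tubes [9], and self-adjoint extensions on a flux line [10, 11]. Related flows on monodromy defects are discussed in [12]. These calculations use translations along the string. In AdS a core of constant proper radius does not separate in Poincaré coordinates, and to our knowledge its fermionic vacuum has not been computed.

We foliate the spacetime by AdS slices parallel to the worldsheet. Hyperbolic slicings are a familiar tool for defects (see, for example, [13]). The resulting radial equation has the form of the Dirac equation in global AdS, whose hypergeometric solutions are known [14]. We compare different cores by the standard rank-one (Krein) formula for resolvents. The new results are the core-induced VEVs (18) and (29)–(31), their asymptotics (33)–(35), the discontinuity (22), and the elementary solution (36). The idealized part is extended to all $D$ by the method of [3, 5].

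Section 2 describes the geometry and the class of cores, and constructs the wave-functions and the Green function. The FC is evaluated in section 3 and the energy-momentum tensor in section 4. Section 5 collects the results, and the appendix proves the convergence estimates. We set $\hbar=c=1$.

## 2 Fermionic wave-functions

Outside the core the background is taken to be

$$ds^2=(a/z)^2\left(-dt^2+d\mathbf x^2+dr^2+r^2d\phi^2+dz^2\right),\tag{1}$$

where $\mathbf x\in\mathbb R^{D-3}$, $0\le\phi\le2\pi/q$ and $q\ge1$. With $r=w\sin\theta$ and $z=w\cos\theta$ this becomes

$$ds^2=\frac{a^2}{\cos^2\theta}\left(ds_p^2+d\theta^2+\sin^2\theta\,d\phi^2\right),\qquad ds_p^2=\frac{-dt^2+d\mathbf x^2+dw^2}{w^2}.\tag{2}$$

Here $ds_p^2$ is the metric of AdS$_p$ of unit radius, with $p=D-1$. The string is at $\theta=0$ and the AdS boundary is at $\theta=\pi/2$. We write $\rho=r/z=\tan\theta=\sinh\chi$, so that $a\chi$ is the geodesic distance from the string. A core of constant proper radius occupies the region $\theta\le\theta_0$.

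The field obeys $(\Gamma^\mu\nabla_\mu+m)\psi=0$, where $\nabla_\mu$ includes the vector potential, and it has $N=2^{[(D+1)/2]}$ components. In the orthonormal frame of (2) we choose $\Gamma^\theta=\sigma_1\otimes1$, $\Gamma^\phi=\sigma_2\otimes1$ and $\Gamma^b=\sigma_3\otimes\gamma^b$, where $\gamma^b$ are Dirac matrices on AdS$_p$. The substitution

$$\psi=(\cos\theta/a)^{D/2}(\sin\theta)^{-1/2}e^{iqj\phi}f,\qquad j=\pm1/2,\pm3/2,\dots,$$

gives

$$(\mathcal D_p+K_j)f=0,\qquad K_j=i\sigma_2\partial_\theta+V,\qquad V=\frac{\kappa\,\sigma_1}{\sin\theta}+\frac{\nu\,\sigma_3}{\cos\theta}.\tag{3}$$

Here $\mathcal D_p$ is the Dirac operator on AdS$_p$, $\nu=ma$, $\kappa=q(j+\alpha)$, and $\alpha$ is the flux in units of the flux quantum.

If $j+\alpha<0$ we replace $K_j$ by $-\sigma_1K_j\sigma_1$, which reverses the sign of $\kappa$. In all traces below this is compensated by $\lambda\to-\lambda$, where $\lambda$ is the spectral variable in (9). From now on, therefore, $\kappa=\kappa_j=q|j+\alpha|$.

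Near the AdS boundary the solutions behave as $(\cos\theta)^{\pm\nu}$, with $\sigma_1=\pm1$. We keep the upper sign and allow $\nu>-1/2$. For $\nu\ge0$ this is the condition of [3]. For $-1/2<\nu<0$ it is the alternative quantization of a field of mass $|m|$.

By a *core* we mean a choice, for each $j$, of a self-adjoint operator $K_j=i\sigma_2\partial_\theta+V_j(\theta)$. The matrix $V_j$ is real and symmetric, and equals $V$ for $\theta>\theta_0$. The interior potential and the condition at the inner end of the interval are otherwise free. This class includes:

- smooth cores with metric $\Omega^2(\theta)[ds_p^2+d\theta^2+b^2(\theta)d\phi^2]$ and arbitrary profiles $A_\phi(\theta)$ and $m(\theta)$, for which $V_j=\kappa_j(\theta)\sigma_1/b+m\Omega\sigma_3$;
- reflecting walls, such as the MIT bag wall $f_2=-f_1$ at $\theta_0$;
- all self-adjoint extensions of (3) at $\theta_0=0$.

We assume that there is no zero mode, in the sense that the spectra of all $K_j$ avoid some interval $(-\delta,\delta)$. This is automatic for a smooth core or a bag wall when $m\Omega\ge\delta>0$ everywhere. Indeed, $\mathrm{Re}(f,\sigma_3K_jf)$ is then $\int m\Omega|f|^2d\theta$ plus a non-negative boundary term, so $\|K_jf\|\ge\delta\|f\|$.

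To solve $K_jf=Mf$ in the exterior, put $f=e^{-i\sigma_2\theta/2}g$ and

$$W=\kappa\cot\theta-\nu\tan\theta,\qquad b_\pm=\tfrac12\left[\nu+\kappa\pm(M-\tfrac12)\right].$$

The equations become $g_2'+Wg_2=-2b_-g_1$ and $-g_1'+Wg_1=2b_+g_2$. For $g_1=\sin^\kappa\theta\cos^\nu\theta\,F$ they reduce to $F''+2WF'=4b_+b_-F$, which is the hypergeometric equation in $\cos^2\theta$. The solution obeying the condition at the AdS boundary is

$$u=\sin^\kappa\theta\cos^\nu\theta\;e^{-i\sigma_2\theta/2}\begin{pmatrix}F(b_+,b_-;\nu+\frac12;\cos^2\theta)\\[2pt] \frac{b_-\sin2\theta}{2\nu+1}F(b_++1,b_-+1;\nu+\frac32;\cos^2\theta)\end{pmatrix}.\tag{4}$$

The solution least singular on the axis is

$$v^0=\sin^\kappa\theta\cos^\nu\theta\;e^{-i\sigma_2\theta/2}\begin{pmatrix}F(b_+,b_-;\kappa+\frac12;\sin^2\theta)\\[2pt] -\frac{b_-\sin2\theta}{2\kappa+1}F(b_++1,b_-+1;\kappa+\frac32;\sin^2\theta)\end{pmatrix}.\tag{5}$$

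The choice $v^0$ in every channel defines the idealized string of [3–7]. We denote its operators by $K_j^0$.

With $u_\pm=(u_1\pm u_2)/\sqrt2$, Eq. (4) gives for $\theta\to\pi/2$

$$u_+\approx\cos^\nu\theta,\qquad u_-\approx-\frac{\kappa-M}{2\nu+1}\cos^{\nu+1}\theta.\tag{6}$$

For $\theta\to0$, the Gauss formulas give $u_2\approx B\theta^{-\kappa}$ and, if $\kappa<1/2$, $u_1\approx A\theta^\kappa$, where

$$A(M)=\frac{\Gamma(\nu+\frac12)\Gamma(\frac12-\kappa)}{\Gamma(\nu+\frac12-b_+)\Gamma(\nu+\frac12-b_-)},\qquad B(M)=\frac{\Gamma(\nu+\frac12)\Gamma(\frac12+\kappa)}{\Gamma(b_++1)\Gamma(b_-)}.\tag{7}$$

The Wronskian $[f,h]=f_1h_2-f_2h_1$ of two solutions is constant, and $[v^0,u]=B$. The eigenvalues of $K_j^0$ are the zeros of $B$, so they obey $|M|\ge\nu+\kappa+1/2>0$. We take $\delta\le\nu+1/2$, so that the gap holds for $K_j^0$ as well.

By (3), each spectral value $M$ of $K_j$ corresponds to a free Dirac field of mass $M$ on AdS$_p$. We place each of these fields in its Poincaré vacuum, with the fall-off $w^{(p-1)/2+|M|}$ at $w=0$. This is the prescription of [3], applied on the worldsheet. The Euclidean Green function of such a field is the bounded inverse $(\mathcal D_p+M)^{-1}$ on hyperbolic space.

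On that space $\mathcal D_p$ has the spectrum $i\lambda$, $\lambda\in\mathbb R$. At coincident points its spectral kernel $\Pi_\lambda$ has the trace [15]

$$\mu(\lambda)=\frac{N}{2(4\pi)^{p/2}\Gamma(p/2)}\left|\frac{\Gamma(p/2+i\lambda)}{\Gamma(1/2+i\lambda)}\right|^2.\tag{8}$$

For $D=3$ this is $\mu=\lambda\coth(\pi\lambda)/2\pi$. The exterior Green function of $\Gamma^\mu\nabla_\mu+m$ is therefore

$$G=\frac{q\,(\cos\theta\cos\theta')^{D/2}}{2\pi a^D\sqrt{\sin\theta\sin\theta'}}\sum_je^{iqj(\phi-\phi')}\int_{-\infty}^{\infty}d\lambda\;G_j(\theta,\theta')\,\sigma_3\otimes\Pi_\lambda,\tag{9}$$

where $G_j$ is the kernel of $(K_j+i\lambda)^{-1}$. Unless stated otherwise, $M=-i\lambda$ from here on.

Let $v$ be the solution of $K_jv=Mv$ that obeys the inner condition of the core. Then $G_j=u(\theta)v(\theta')^T/[v,u]$ for $\theta>\theta'$, and $G_j(\theta,\theta')^T=G_j(\theta',\theta)$. The jump condition at $\theta=\theta'$ holds because $uv^T-vu^T=[u,v]\,i\sigma_2$.

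The function $v/[v,u]-v^0/[v^0,u]$ has zero Wronskian with $u$, so it equals $R_ju$ for a constant $R_j$. Taking its Wronskian with $v^0$ fixes this constant. Hence, for $\theta,\theta'>\theta_0$,

$$G_j-G_j^0=R_j(\lambda)\,u(\theta)u(\theta')^T,\qquad R_j=\frac{[v^0,v]}{B\,[v,u]}.\tag{10}$$

The core enters only through the ratio $v_2/v_1$ at its surface.

For a string of zero thickness, a choice exists only in a channel with $\kappa<1/2$, and there is at most one such channel. Its self-adjoint extensions are $v\approx(\theta^\kappa,\zeta\theta^{-\kappa})^T$ with $\zeta\in\mathbb R\cup\{\infty\}$. For the bag wall and for these extensions, (10) gives respectively

$$R_j=-\frac{v^0_1+v^0_2}{B\,(u_1+u_2)}\bigg|_{\theta=\theta_0},\qquad\qquad R_j=\frac{\zeta}{B\,(B-\zeta A)}.\tag{11}$$

## 3 Fermionic condensate

The FC is the coincidence limit of $-\mathrm{tr}\,G$. We split it into the pure AdS part, the part induced by the idealized string, and the part induced by the core:

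$$\langle\bar\psi\psi\rangle=\langle\bar\psi\psi\rangle_{\rm AdS}+\langle\bar\psi\psi\rangle_{\rm s}+\langle\bar\psi\psi\rangle_{\rm c}.\tag{12}$$

Outside the core only the first term requires renormalization, and we do not discuss it further.

The idealized part is most easily found in the coordinates (1). There the Euclidean Green function is $a^{-D}(zz')^{D/2}(P+Q)^{-1}$. Here $P$ is the flat Dirac operator in the $D$ directions $\tau=it,\mathbf x,r,\phi$, and $Q=\Gamma^z\partial_z+\nu/z$ with a constant matrix $\Gamma^z$. Since $P$ anticommutes with $\Gamma^z$, we have $(P+Q)(Q^\dagger-P)=QQ^\dagger-P^2$, and so

$$(P+Q)^{-1}=(Q^\dagger-P)\int_0^\infty ds\,e^{-s(QQ^\dagger-P^2)}.\tag{13}$$

For $\Gamma^z=\pm1$ the eigenfunctions of $QQ^\dagger$ are $\sqrt{kz}J_{\nu\mp1/2}(kz)$, and $Q^\dagger$ sends them to $k\sqrt{kz}J_{\nu\pm1/2}(kz)$. The eigenfunctions of $P^2$ are plane waves times $J_{\kappa\mp1/2}(k'r)$, for the two spin projections on the string.

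These are the modes of [3, 5], and they satisfy our conditions at $\theta=0$ and $\theta=\pi/2$. For $w\to0$ the corresponding $f$ is $O(w^{(p-1)/2+\nu+\kappa+1/2})$, which excludes the behavior $w^{(p-1)/2-|M|}$. Thus (13) describes the same vacuum as (9) with $K_j^0$.

For $D\ge3$ the product of $\Gamma^z$ and the spin projection is traceless, so the two can be averaged independently. We use the Weber integral

$$\int_0^\infty dk\,k\,e^{-sk^2}J_\beta^2(kr)=\frac{e^{-x}I_\beta(x)}{2s},\qquad x=\frac{r^2}{2s}.$$

It shows that the spin-averaged diagonal of $e^{sP^2}$ is $(4\pi s)^{-D/2}[1+\mathcal K(x)]$, where

$$1+\mathcal K(x)=\frac q2e^{-x}\sum_j\left[I_{\kappa_j-1/2}(x)+I_{\kappa_j+1/2}(x)\right].\tag{14}$$

The term $1$ corresponds to pure AdS. The summation formula of [16] (see also Eq. (3.16) of [5]) can be written as

$$\begin{aligned}\mathcal K(x)={}&2\sum_{l=1}^{[q/2]}(-1)^l\cos\frac{\pi l}{q}\cos(2\pi l\alpha)\,e^{-2x\sin^2(\pi l/q)}\\&+\frac{2q}{\pi}\int_0^\infty dt\,\sinh t\;e^{-2x\cosh^2t}\sum_j\cos(\pi\kappa_j)\,e^{-2\kappa_jt}.\end{aligned}\tag{15}$$

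In particular, $\mathcal K$ decays exponentially at large $x$.

Only the term $Q^\dagger$ in (13) contributes to the trace. With $y=z^2/2s$, the required integral is [3]

$$\int_0^\infty dk\,k^2e^{-sk^2}J_{\nu-1/2}(kz)J_{\nu+1/2}(kz)=\frac{z\,e^{-y}}{4s^2}\left[I_{\nu-1/2}(y)-I_{\nu+1/2}(y)\right].$$

We obtain

$$\langle\bar\psi\psi\rangle_{\rm s}=-\frac{N}{2(2\pi)^{D/2}a^D}\int_0^\infty dy\,y^{D/2}e^{-y}\left[I_{\nu-1/2}(y)-I_{\nu+1/2}(y)\right]\mathcal K(\rho^2y).\tag{16}$$

For $D=3$ and $\alpha=0$ this is the result of [3].

For the core-induced part, define

$$\mathcal S[X]=\frac{q}{2\pi}\sum_j\int_{-\infty}^\infty d\lambda\,\mu(\lambda)R_j(\lambda)\,X.\tag{17}$$

The appendix shows that all such sums used below converge exponentially for $\theta>\theta_0$, and that coincidence limits may be taken term by term. The sums are real, because $\lambda\to-\lambda$ acts as complex conjugation. Substituting (10) into (9) gives

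$$\langle\bar\psi\psi\rangle_{\rm c}=-\frac{\cos^D\theta}{a^D\sin\theta}\;\mathcal S\!\left[u^T\sigma_3u\right].\tag{18}$$

Consider now large distances, $\rho\gg1$. In (16) we set $x=\rho^2y$ and use the small-argument form of the Bessel functions. In (18) we use $u^T\sigma_3u=2u_+u_-$ and (6); the estimates (A.5) and (A.6) allow the limit to be taken inside $\mathcal S$. The result is

$$\langle\bar\psi\psi\rangle_{\rm s}+\langle\bar\psi\psi\rangle_{\rm c}=\frac{2}{a^D\rho^{\Delta}}\left[\frac{C_1+C_2}{2\nu+1}-C_0+o(1)\right],\qquad\Delta=2\nu+D+1,\tag{19}$$

with

$$C_0=\frac{N\int_0^\infty dx\,x^{\Delta/2-1}\mathcal K(x)}{2^{\nu+3/2}(2\pi)^{D/2}\Gamma(\nu+1/2)},\qquad C_1=\mathcal S[i\lambda],\qquad C_2=\mathcal S[\kappa].\tag{20}$$

The term $C_0$ is the amplitude of the idealized string. No core in our class makes the decay slower than $\rho^{-\Delta}$, but the core contributes at this same order.

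We next examine a string of zero thickness with a channel $0<\kappa<1/2$. The eigenvalues in that channel are the zeros of $B-\zeta A$, so a zero mode occurs only at $\zeta_c=B(0)/A(0)$. The duplication formula gives

$$\frac1{\zeta_c}=4^{-\kappa}\,\frac{\Gamma(1/2-\kappa)\,\Gamma(\nu+\kappa+1/2)}{\Gamma(1/2+\kappa)\,\Gamma(\nu-\kappa+1/2)}.\tag{21}$$

Let $H_0=\int_0^{\pi/2}u^Tu\,d\theta$ at $M=0$, and let $\varphi=u|_{M=0}/\sqrt{H_0}$ be the normalized zero mode. Equation (A.3) at $\theta\to0$ gives $\partial_M(A/B)=H_0/B^2$ at $M=0$. Near $\zeta_c$, therefore, (11) has a simple pole close to the origin,

$$R_j\approx\frac{1}{H_0\,(M_*+i\lambda)},\qquad M_*\approx\frac{B^2(0)}{H_0}\left(\frac1\zeta-\frac1{\zeta_c}\right).$$

As $M_*\to\pm0$, the factor $(M_*+i\lambda)^{-1}$ tends to $\pm\pi\delta(\lambda)$ plus a principal value that is the same on both sides. The rest of the integral is continuous in $\zeta$, by (A.1) with $\delta=0$. The FC thus has the jump

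$$\langle\bar\psi\psi\rangle\Big|^{M_*=+0}_{M_*=-0}=-q\,\mu(0)\,\frac{\cos^D\theta}{a^D\sin\theta}\,\varphi^T\sigma_3\varphi.\tag{22}$$

By (A.3) it is strictly positive at every point. In the same way, $C_1$ is continuous and $C_2$ jumps by $q\mu(0)\kappa/H_0>0$. So the amplitude in (19) does depend on the core, for every $D$ and every mass.

For $D=3$ and $m=0$ one has $\zeta_c=4^\kappa$ and $\varphi=\sqrt{\cos(\pi\kappa)/\pi}\,\big(\tan^\kappa\frac\theta2,\cot^\kappa\frac\theta2\big)^T$. The jump is then

$$\frac{q\cos(\pi\kappa)\cos^3\theta}{2\pi^3a^3\sin\theta}\left(\cot^{2\kappa}\frac\theta2-\tan^{2\kappa}\frac\theta2\right).\tag{23}$$

The discontinuity requires $\mu(0)\neq0$, whereas the spectral density of a flat worldsheet, proportional to $|\lambda|^{p-1}$, vanishes at the origin. It refers to the vacuum defined in section 2, whose condition at $w=0$ involves $|M_*|$.

## 4 Energy-momentum tensor

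The VEV of the energy-momentum tensor is

$$\langle T_{\mu\nu}\rangle=\tfrac12\lim_{x'\to x}\mathrm{tr}\left[\Gamma_{(\mu}(\nabla_{\nu)}-\nabla'_{\nu)})\,G(x,x')\right].\tag{24}$$

As in [3], the sign is such that $\langle T_0^0\rangle$ is the energy density. We split (24) as in (12). The derivatives of the conformal factor and the angular spin connection drop out of this symmetrized expression.

Isotropy of hyperbolic space gives $\mathrm{tr}(\gamma_{(b}\nabla_{c)}\Pi_\lambda)=i\lambda\mu\,\delta_{bc}/p$ at coincident points, and it makes the traces with one free worldsheet index vanish. The $\theta\phi$ component vanishes in each channel because $G_j$ is a symmetric kernel. Three functions remain: $\langle T_0^0\rangle$, which equals all stresses along AdS$_p$, together with $\langle T^\theta_\theta\rangle$ and $\langle T^\phi_\phi\rangle$.

With $Y=\langle T_\theta^\theta\rangle-\langle T_0^0\rangle$, the components in the coordinates (1) are

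$$\langle T^r_r\rangle=\langle T_0^0\rangle+Y\cos^2\theta,\qquad\langle T^z_z\rangle=\langle T_0^0\rangle+Y\sin^2\theta,\qquad\langle T^r_z\rangle=-Y\sin\theta\cos\theta.\tag{25}$$

The conservation equation reads

$$\partial_\theta\langle T^\theta_\theta\rangle+\frac{\langle T^\theta_\theta\rangle-\langle T^\phi_\phi\rangle}{\sin\theta\cos\theta}+p\,Y\tan\theta=0.\tag{26}$$

We begin with the idealized string. In the energy density, the term $-P$ of (13) gives $-\partial_\tau^2$ acting on the heat kernel, that is, a factor $1/2s$. Hence

$$\langle T_0^0\rangle_{\rm s}=\frac{N}{4(2\pi)^{D/2}a^{D+1}}\int_0^\infty dy\,y^{D/2}e^{-y}\left[I_{\nu-1/2}(y)+I_{\nu+1/2}(y)\right]\mathcal K(\rho^2y).\tag{27}$$

Write $J_\pm=J_{\nu\pm1/2}(kz)$. In $\langle T^z_z\rangle_{\rm s}$ the term $Q^\dagger$ gives $k^3(J_-J_+'-J_+J_-')$ in place of the factor $k(J_-^2+J_+^2)/2s$ that occurs in the energy density. The recurrence relations imply

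$$\partial_x\!\left[x^2(J_-J_+'-J_+J_-')\right]=x\,(J_-^2+J_+^2),\qquad x=kz,$$

so the two integrals with the weight $e^{-sk^2}$ agree after integration by parts. Thus $Y_{\rm s}=0$ by (25), and (26) gives

$$\langle T^\theta_\theta\rangle_{\rm s}=\langle T_0^0\rangle_{\rm s},\qquad\langle T^\phi_\phi\rangle_{\rm s}=\partial_\rho\!\left(\rho\,\langle T_0^0\rangle_{\rm s}\right).\tag{28}$$

This is the diagonal structure found in [3, 5], now for all $D$.

For the core-induced part we insert $R_ju(\theta)u(\theta')^T\sigma_3$ into (24). The worldsheet directions supply the matrix $i\lambda\sigma_3/p$, and the azimuthal direction supplies $i\kappa\sigma_2/\sin\theta$. The $\theta$ direction gives $u^Ti\sigma_2u'$, which equals $-u^T(i\lambda+V)u$ by the radial equation. We find

$$\langle T_0^0\rangle_{\rm c}=\frac{\cos^{D+1}\theta}{(D-1)\,a^{D+1}\sin\theta}\;\mathcal S\!\left[i\lambda\,u^Tu\right],\tag{29}$$

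$$\langle T_\phi^\phi\rangle_{\rm c}=\frac{\cos^{D+1}\theta}{a^{D+1}\sin^2\theta}\;\mathcal S\!\left[\kappa\,u^T\sigma_1u\right],\tag{30}$$

$$\langle T_\theta^\theta\rangle_{\rm c}=-\frac{\cos^{D+1}\theta}{a^{D+1}\sin\theta}\;\mathcal S\!\left[u^T(i\lambda+V)u\right].\tag{31}$$

Together with (18), these expressions satisfy $\langle T^\mu_\mu\rangle_{\rm c}=m\langle\bar\psi\psi\rangle_{\rm c}$. They also satisfy (26) term by term, because $\partial_\theta[u^T(i\lambda+V)u]=u^TV'u$.

Inserting (A.1) into (29) gives a bound that involves nothing about the core except its radius:

$$\left|\langle T_0^0\rangle_{\rm c}\right|\le\frac{q\cos^{D+1}\theta}{\pi(D-1)\,a^{D+1}\sin\theta}\sum_j\int_{-\infty}^\infty d\lambda\,\mu(\lambda)\,\frac{|u(\theta)|^2}{\int_{\theta_0}^{\pi/2}|u|^2d\theta'}.\tag{32}$$

At large distances we proceed as for the FC. For the sum of the string and core parts,

$$\begin{aligned}a^{D+1}\rho^\Delta\langle T_0^0\rangle_{\rm s+c}&\to C_0+\frac{C_1}{D-1},\\ a^{D+1}\rho^\Delta\langle T_\phi^\phi\rangle_{\rm s+c}&\to(1-\Delta)\,C_0+C_2,\\ a^{D+1}\rho^\Delta\langle T_\theta^\theta\rangle_{\rm s+c}&\to C_0-\frac{C_1+C_2}{2\nu+1}.\end{aligned}\tag{33}$$

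By (25), the off-diagonal stress behaves as

$$a^{D+1}\rho^{\Delta+1}\langle T^r_z\rangle\to\frac{C_1}{D-1}+\frac{C_1+C_2}{2\nu+1}.\tag{34}$$

At $\zeta_c$ the constant $C_2$ jumps and $C_1$ does not, so (34) is nonzero on at least one side of $\zeta_c$. The diagonal form of the tensor therefore fails for general cores, in every dimension and for every mass.

One relation does hold for all cores. Comparing (19) with (33), we get

$$\langle T_z^z\rangle_{\rm s+c}=-\frac1{2a}\langle\bar\psi\psi\rangle_{\rm s+c}+o(\rho^{-\Delta}).\tag{35}$$

In [3] this relation was given for the energy density, which equals the axial stress for the idealized string. For a general core it is the axial stress that obeys it.

The normalization can be checked at $\zeta=\infty$. This extension also separates in Poincaré coordinates, where it amounts to $\kappa\to-\kappa$ in one term of (14). For $D=3$, $m=0$ and to first order in $\kappa$, Eq. (27) then changes by $q\kappa/(12\pi^2a^4\rho^4)$. On the other hand, (7) and (11) give

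$$R_j=-\frac1{AB}\approx-\frac{2}{\cosh\pi\lambda}\left[1+i\kappa\int_0^\infty\frac{\sin\lambda t}{\cosh(t/2)}\,dt\right].$$

It follows that $C_1=q\kappa/6\pi^2$ and $C_2=-q\kappa/4\pi^2$. The two energy densities agree, and (34) vanishes as it should.

Finally, we give a case that can be solved in elementary functions. Take $D=3$, $m=0$, $\alpha=1/2$ and a string of zero thickness. The channel $j=-1/2$ has $\kappa=0$, and in it

$$u=(\cos\xi,\sin\xi)^T,\qquad\xi=\pi/4-M(\pi/2-\theta).$$

With $\zeta=\tan\eta$, Eq. (11) becomes

$$R_j=\cot\!\left(\frac\pi4-\eta+\frac{i\pi\lambda}2\right)-\cot\!\left(\frac\pi4+\frac{i\pi\lambda}2\right).$$

Define $\beta\in[0,\pi)$ by $\cos\beta=-2\zeta/(1+\zeta^2)$; the excluded value $\beta=\pi$ is $\zeta_c=1$. The even part of $i\lambda\mu R_j$ is then $-\lambda^2\cos\beta/[2\pi(\cosh\pi\lambda+\cos\beta)]$. Using $u^Tu=1$ and

$$\int_0^\infty\frac{x^2\,dx}{\cosh x+\cos\beta}=\frac{\beta(\pi^2-\beta^2)}{3\sin\beta},$$

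we obtain

$$\langle T_0^0\rangle_{\rm c}=-\frac{q\,\beta(\pi^2-\beta^2)\cot\beta}{12\pi^5a^4\,\rho\,(1+\rho^2)^{3/2}},\qquad\langle T^\theta_\theta\rangle_{\rm c}=-2\langle T_0^0\rangle_{\rm c},\qquad\langle T^\phi_\phi\rangle_{\rm c}=0.\tag{36}$$

The off-diagonal stress $\langle T^r_z\rangle=3\sin\theta\cos\theta\,\langle T_0^0\rangle_{\rm c}$ vanishes only for $\zeta=0$ and $\zeta=\infty$.

For $q=1$ the sum over $j$ in (15) equals $\tanh t$. Then $\int_0^\infty x\,\mathcal K\,dx=1/32$, and (27) gives the positive density $\langle T_0^0\rangle_{\rm s}=1/(64\pi^2a^4\rho^4)$. For the bag-type condition $\zeta=-1$, which is $\beta=0$, the total is

$$\langle T_0^0\rangle_{\rm s+c}=\frac{3\pi-16\sin^3\theta}{192\,\pi^3a^4\rho^4}.\tag{37}$$

It is positive near the string, changes sign at $\sin^3\theta=3\pi/16$, and is negative at all larger distances. In this example the idealized model gives the wrong sign far from the string.

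## 5 Conclusion

We have obtained the FC and the VEV of the energy-momentum tensor outside a cosmic string with a general core in AdS spacetime. The results hold for all $D\ge3$, $q\ge1$ and $ma>-1/2$, and for any magnetic flux. The idealized parts are (16), (27) and (28). The core-induced parts are (18) and (29)–(31), where the core enters through the functions (10).

These formulas show which properties of the idealized string are universal. The fall-off $(z/r)^{2ma+D+1}$ and the relation (35) hold for every core in our class. The large-distance amplitudes, the sign of the energy density, the diagonal form of the tensor, and the equality of the stresses with the energy density all depend on the core. For a string of zero thickness with a channel $0<\kappa<1/2$, the FC is discontinuous at the extension (21), where the mass of one worldsheet fermion passes through zero.

The background was treated as fixed, with the exterior metric (1). We have not considered the VEVs inside the core, cores that break the axial or worldsheet symmetry, or chiral couplings on the core.

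## Appendix: On the convergence of the core-induced parts

Let $M=-i\lambda$ and $\Lambda=\sqrt{\kappa^2+\lambda^2}$, and define

$$n=u^\dagger u,\qquad s_i=u^\dagger\sigma_iu,\qquad H(\theta)=\int_\theta^{\pi/2}n\,d\theta'.$$

By (6), $H$ is finite for $\nu>-1/2$. If $\theta_0=0$, only the channel with $\kappa<1/2$ contributes, and $H(0)$ is finite in that channel.

Both $(K_j+i\lambda)^{-1}$ and $(K_j^0+i\lambda)^{-1}$ have norm at most $(\lambda^2+\delta^2)^{-1/2}$. Apply them to the function that equals the complex conjugate of $u$ for $\theta>\theta_0$ and vanishes elsewhere. By (10), the results differ in the exterior by $R_jH(\theta_0)\,u$. Comparing norms gives

$$|R_j|\,H(\theta_0)\le2\,(\lambda^2+\delta^2)^{-1/2}.\tag{A.1}$$

The radial equation can be written as

$$u'=\left(\frac{\kappa\sigma_3}{\sin\theta}-\frac{\nu\sigma_1}{\cos\theta}-\lambda\sigma_2\right)u.$$

The matrix on the right is Hermitian, and therefore

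$$s_1'=-\frac{2\nu n}{\cos\theta},\quad s_2'=-2\lambda n,\quad s_3'=\frac{2\kappa n}{\sin\theta},\quad n'=\frac{2\kappa s_3}{\sin\theta}-\frac{2\nu s_1}{\cos\theta}-2\lambda s_2.\tag{A.2}$$

By (6), $s_2$ and $s_3$ vanish at $\theta=\pi/2$. Integration gives

$$s_2=2\lambda H,\qquad s_3=-2\kappa\int_\theta^{\pi/2}\frac{n\,d\theta'}{\sin\theta'}\le-2\kappa H.\tag{A.3}$$

Since $n^2=s_1^2+s_2^2+s_3^2$, we have $-H'=n\ge2\Lambda H$. Hence, for $\theta_1>\theta_0$,

$$H(\theta_1)\le H(\theta_0)\,e^{-2\Lambda(\theta_1-\theta_0)}.\tag{A.4}$$

We now pass to pointwise bounds. Equations (A.2) and (A.3) imply $(n+s_1)'\le-2\nu(n+s_1)/\cos\theta$. Because $n+s_1=2|u_+|^2$ and $d\chi=d\theta/\cos\theta$, the function $e^{\nu\chi}|u_+|$ is non-increasing.

The equation for $u_-$, together with (6), gives

$$u_-(\chi)=-\int_\chi^\infty d\chi'\,e^{\nu(\chi-\chi')}\left(\frac{\kappa}{\sinh\chi'}+\frac{i\lambda}{\cosh\chi'}\right)u_+(\chi').$$

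The modulus of the bracket is at most $\Lambda e^{\chi-\chi'}/\sinh\chi$. Using the monotonicity of $e^{\nu\chi}|u_+|$, we find

$$|u_-|\le\frac{\Lambda\,|u_+|}{(2\nu+1)\,\rho}.\tag{A.5}$$

Fix $\theta_0<\theta_1<\theta_2<\pi/2$. For $\theta\ge\theta_2$, the same monotonicity gives

$$H(\theta_1)\ge e^{2\nu\chi}|u_+(\theta)|^2\int_{\theta_1}^{\theta_2}e^{-2\nu\chi'}d\theta'.$$

We combine this with (A.1), (A.4) and $1\le e^\chi\cos\theta\le2$, and obtain

$$|R_j|\,|u_+(\theta)|^2\le C\,\cos^{2\nu}\theta\;\frac{e^{-2\Lambda(\theta_1-\theta_0)}}{\sqrt{\lambda^2+\delta^2}},\tag{A.6}$$

where $C$ depends only on $\nu$, $\theta_1$ and $\theta_2$.

The density $\mu$ grows polynomially in $\lambda$. So do $\Pi_\lambda$ and its derivatives, which are bounded through their coincidence values by the Cauchy–Schwarz inequality. Derivatives with respect to $\theta$ and $\phi$ add only powers of $\kappa$ and $\lambda$, and $\kappa_j$ grows linearly with $|j|$.

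It follows from (A.5) and (A.6) that the core-induced Green function and its derivatives converge absolutely and locally uniformly for $\theta,\theta'>\theta_0$. After division by $\rho^{-\Delta}$, the terms of (18) and (29)–(31) have a summable majorant that is independent of $\theta\ge\theta_2$. Dominated convergence then proves (19) and (33).
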